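# Existence in Games on Endogenous Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** When players choose both partners and effort, a pairwise stable outcome may not exist. We show that the obstruction amounts to one link per player. Every concave game with real actions and additive link payoffs, however heterogeneous, has an outcome in which all links are stable and each player best responds to a conjecture that is wrong about at most one of her links. With $k$-dimensional actions the bound is $k$, and this is tight. We then study exact stability in large populations with random linking costs and moderate social influence, and we prove a zero–one law along the taxonomy of Sadler and Golub. Under the incentives that produce nested split graphs, stable outcomes exist with probability tending to one, whether or not actions are strategic complements. Under the incentives that produce ordered overlapping cliques, they exist with probability tending to zero. In both cases, stability up to one link gives an essentially unique prediction.

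## 1 Introduction

A planner who assigns students to groups must forecast who will study with whom and how hard each will work. The experiment of Carrell, Sacerdote, and West (2013) shows the cost of forecasting effort while ignoring friendships. Sadler and Golub (2021) propose a framework for making the two forecasts together. An outcome is pairwise stable if actions are a Nash equilibrium given the network, and links are pairwise stable given the actions. They show that two monotonicity properties of payoffs force stable networks to be either nested split graphs or ordered overlapping cliques.

Such a forecast is only available if a stable outcome exists. Sadler and Golub's existence result covers the nested split cases and assumes strategic complements in actions. All of their main applications fall in the clique cases, for which they give a two-player counterexample to general existence. This leaves two questions. Is non-existence a curiosity of small examples? And what should we predict when it occurs?

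Our first result answers the second question. Call an outcome *pairwise stable up to one link* if every link is stable, and each player's action is optimal under a conjecture about her neighborhood that is correct except for at most one link. We prove that such an outcome always exists when actions are real, payoffs are concave in own actions, and link values are additive (Theorem 1). The result needs no monotonicity, symmetry, or potential, and it holds in groups of any size. A version covers nonadditive payoffs, including convex linking costs and local averages (Theorem 2).

We then turn to the first question. In a large population, a single link has a vanishing effect on anyone's action, and idiosyncratic linking costs smooth out aggregate behavior. One might expect exact stability to be restored. We show that under moderate social influence, the answer depends on the same two properties that determine network structure (Theorem 4). Table 1 gives the limits.

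| Links and actions are… | Positive spillovers | Negative spillovers |
|---|---|---|
| **complements** | Probability $\to 1$ | Probability $\to 0$ |
| **substitutes** | Probability $\to 0$ | Probability $\to 1$ |

*Table 1: The probability that a pairwise stable outcome exists in a large population. The off-diagonal cells are those associated with ordered overlapping cliques.*

In the off-diagonal cells, a positive fraction of all players must use their one-link allowance. Granting the allowance costs little in predictive power: all outcomes that are stable up to one link agree on all but a bounded expected number of links per player (Theorem 3).

Section 2 presents the framework, Section 3 proves general existence, and Section 4 studies large populations. Section 5 discusses the scope of the results, and Section 6 relates them to earlier work.

## 2 Framework

There is a set $N=\{1,\dots,n\}$ of players. We identify an undirected graph $G$ with its set of links, and we write $G_i$ for the neighbors of player $i$. Player $i$ chooses an action from a nonempty compact convex set $S_i\subseteq\mathbb R^k$ and earns
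$$u_i(G,\mathbf s)=v_i(\mathbf s)+\sum_{j\in G_i}g_{ij}(\mathbf s).\tag{1}$$
The game is **concave** if all $v_i$ and $g_{ij}$ are continuous and $u_i(G,\cdot)$ is concave in $s_i$ for every $G$.

The separable games of Sadler and Golub have $k=1$ and $g_{ij}(\mathbf s)=g(s_i,s_j)$. Here each ordered pair has its own function, which may depend on everyone's action. Finite games with $k+1$ actions are included through their mixed extensions.

### 2.1 Solution concepts

Define the **margin** of the pair $ij$ as $m_{ij}(\mathbf s)=\min\{g_{ij}(\mathbf s),g_{ji}(\mathbf s)\}$.

**Definition 1.** A graph $G$ is **stable at** $\mathbf s$ if $m_{ij}(\mathbf s)\ge0$ for all $ij\in G$ and $m_{ij}(\mathbf s)\le0$ for all $ij\notin G$. The outcome $(G,\mathbf s)$ is **pairwise stable** if, in addition, $\mathbf s$ is a Nash equilibrium given $G$. It is **strictly** pairwise stable if also no margin is zero.

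**Remark 1.** As in Bich and Morhaim (2020), an indifferent player may accept or decline a link. This is slightly more permissive than Sadler and Golub's weak notion, so our non-existence results apply to each of their concepts. Our strict notion coincides with theirs.

A **conjecture** for player $i$ assigns a probability $p^i_{ij}\in[0,1]$ to each of her potential links. It yields the expected payoff
$$u_i(p^i,\mathbf s)=v_i(\mathbf s)+\sum_{j\ne i}p^i_{ij}\,g_{ij}(\mathbf s).$$
The conjecture is **correct** about $ij$ if $p^i_{ij}=\mathbf 1\{ij\in G\}$.

**Definition 2.** The outcome $(G,\mathbf s)$ is **pairwise stable up to $k$ links** if $G$ is stable at $\mathbf s$ and there are disjoint sets $F_1,\dots,F_n$ such that, for each $i$:

- $F_i$ consists of at most $k$ pairs, each containing $i$ and having margin zero;
- $s_i$ is a best response to $\mathbf s_{-i}$ under a conjecture that is correct outside $F_i$.

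Thus players know one another's actions. They can be unsure only of relationships that one side is just willing to maintain, and at most one side of any relationship is unsure of it.

### 2.2 A study group with no stable outcome

Non-existence arises in Sadler and Golub's own model of peer effects, in which
$$u_i(G,\mathbf s)=b_is_i-\tfrac12s_i^2+\sum_{j\in G_i}\left(\alpha s_is_j-\tfrac12s_i^2\right).$$
A stable outcome exists when $\alpha=1$, the value they use to illustrate group design. Take instead $\alpha=11/20$ and $\mathbf b=(3,3,2)$. Two players both want to link if the ratio of the higher action to the lower is below $1.1$, and the higher player objects if it is above $1.1$. Equilibrium actions solve $(1+|G_i|)s_i=b_i+\alpha\sum_{j\in G_i}s_j$. Up to exchanging players 1 and 2 there are six graphs, and none is stable.

| Graph | Equilibrium actions | Deviation |
|---|---|---|
| empty | $(3,\ 3,\ 2)$ | add $12$ |
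| $12$ | $(2.07,\ 2.07,\ 2)$ | add $13$ |
| $13$ | $(1.92,\ 3,\ 1.53)$ | delete $13$ |
| $12,13$ | $(1.62,\ 1.95,\ 1.45)$ | delete $12$ |
| $13,23$ | $(1.87,\ 1.87,\ 1.35)$ | delete $13$ |
| complete | $(1.50,\ 1.50,\ 1.22)$ | delete $13$ |

Now let $G=\{12\}$, and let player 3 attach probability $38/237$ to a link with player 1. Best responses give $s_1=s_2=60/29$ and $s_3=600/319=s_1/1.1$. The stronger students are indifferent about player 3, and the outcome is stable up to one link.

## 3 Stability up to one link

### 3.1 General existence

**Theorem 1.** *Every concave game with payoffs (1) and actions in $\mathbb R^k$ has an outcome that is pairwise stable up to $k$ links.*

The theorem rests on a fixed point lemma. The idea is to turn each link on in two steps, first as one endpoint perceives it and then as the other does. A partly formed link is then fractional for at most one player. After a small perturbation, a dimension count shows that no player has more fractional links than her action has coordinates.

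Write $E$ for the set of all pairs and $E_i$ for the pairs containing $i$.

**Lemma 1.** *Let $X_i\subseteq\mathbb R^k$ be nonempty, compact, and convex, and let $X=\prod_iX_i$. Let $\Phi_i:[0,1]^{E_i}\times X\to X_i$ and $m_e:X\to\mathbb R$ be continuous for $i\in N$ and $e\in E$. Then there exist a graph $G$, a point $x\in X$, vectors $p^i\in[0,1]^{E_i}$, and disjoint sets $F_i\subseteq E_i$ with $|F_i|\le k$, such that:*

*(a) $x_i=\Phi_i(p^i,x)$, and $p^i_e=\mathbf 1\{e\in G\}$ for $e\in E_i\setminus F_i$;*

*(b) $m_e(x)\ge0$ for $e\in G$, $m_e(x)\le0$ for $e\notin G$, and $m_e(x)=0$ for $e\in\bigcup_iF_i$.*

*Proof.* First consider bounded Lipschitz maps $\Phi_i:[0,1]^{E_i}\times\mathbb R^{nk}\to\mathbb R^k$ and $m_e:\mathbb R^{nk}\to\mathbb R$. Give each pair $e=ij$ with $i<j$ a state $w_e\in[0,2]$, and set
$$p^i_e=\min\{w_e,1\},\qquad p^j_e=\max\{w_e-1,0\}.$$
For a perturbation $(y,z)\in\mathbb R^{nk}\times\mathbb R^E$, consider the map
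$$x_i\mapsto y_i+\Phi_i(p^i,x),\qquad w_e\mapsto\min\big\{2,\max\{0,\,w_e+m_e(x)-z_e\}\big\}.$$
It is continuous with bounded range, so Brouwer's theorem gives a fixed point. At any fixed point, $m_e(x)\ge z_e$ if $w_e>0$, and $m_e(x)\le z_e$ if $w_e<2$.

Let $F=\{e:0<w_e<2\}$ and $F_i=\{e\in E_i:0<p^i_e<1\}$. The $F_i$ are disjoint subsets of $F$. We claim that for almost every $(y,z)$, every fixed point satisfies
$$|F|\le\sum_i\min\{|F_i|,k\}.\tag{2}$$

To see this, fix for each $e$ which of the sets $\{0\}$, $(0,1)$, $\{1\}$, $(1,2)$, $\{2\}$ contains $w_e$. There are finitely many such patterns. A pattern determines $F$, each $F_i$, and each $p^i$ outside $F_i$. At a fixed point with this pattern, $z_e=m_e(x)$ for $e\in F$, and $y_i=x_i-\Phi_i(p^i,x)$. Hence $(y,z)$ is a Lipschitz function of the following variables:

- the point $x$, and the numbers $z_e$ for $e\notin F$;
- the numbers $(p^i_e)_{e\in F_i}$ for each player with $|F_i|\le k$;
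- the vector $y_i$ for each player with $|F_i|>k$.

These have total dimension $nk+|E|-|F|+\sum_i\min\{|F_i|,k\}$. If (2) fails, this is less than $nk+|E|$, so the corresponding perturbations form a null set. The claim follows.

Since $\sum_i|F_i|\le|F|$, inequality (2) forces $|F_i|\le k$ for every $i$ and $F=\bigcup_iF_i$. In particular, no $w_e$ equals $1$. Let $G=\{e:w_e>1\}$, and consider $e=ij$ with $i<j$. If $0<w_e<1$, then $e\in F_i$ and $p^j_e=0$ is correct. If $1<w_e<2$, then $e\in F_j$ and $p^i_e=1$ is correct. In the remaining cases both are correct. So (a) and (b) hold for the maps $y_i+\Phi_i$ and $m_e-z_e$.

For the continuous maps in the statement, approximate them uniformly by polynomials, and extend to $x\in\mathbb R^{nk}$ by first projecting $x$ onto $X$. Apply the preceding argument with approximation errors and perturbations tending to zero. Along a subsequence, $G$ and the $F_i$ are constant, and $x$ and the $p^i$ converge. The limit $x$ lies in $X$ because each $\Phi_i$ takes values in $X_i$. Properties (a) and (b) pass to the limit. ∎

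*Proof of Theorem 1.* Apply Lemma 1 with $X_i=S_i$, the margins $m_{ij}$, and
$$\Phi_i(p^i,\mathbf s)=\arg\max_{t\in S_i}\left\{u_i(p^i,t,\mathbf s_{-i})-\|t-s_i\|^2\right\}.$$
The payoff $u_i(p^i,\cdot)$ is an average of payoffs $u_i(H,\cdot)$ over graphs $H$, so the objective is strictly concave. The maximizer is therefore unique and continuous.

It remains to check that $s_i=\Phi_i(p^i,\mathbf s)$ is a best response under $p^i$. If some $t$ were better by $\Delta>0$, moving a fraction $\varepsilon$ of the way toward $t$ would gain at least $\varepsilon\Delta$, at a penalty of order $\varepsilon^2$. This is a contradiction for small $\varepsilon$. ∎

### 3.2 Tightness and consequences

The bound cannot be improved for even one player.

**Proposition 1.** *For every $k\ge1$ and $n\ge2k+1$ there is a concave game with the following property. If $G$ is stable at $\mathbf s$ and $s_i$ is a best response under $p^i$, then $p^i$ is incorrect about at least $k$ links.*

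*Proof.* Index players modulo $n$. Let $S_i=[0,1]^k$ and $v_i=-\|s_i\|^2/2$. For $l=1,\dots,k$, set $g_{i,i+l}=1+s_{il}$ and $g_{i+l,i}=\frac12-s_{il}$. Set all other $g_{ij}$ equal to $-1$.

Player $i$'s best response is $s_{il}=p^i_{i,i+l}$, and the pair $\{i,i+l\}$ has margin $\frac12-s_{il}$. If $p^i$ were correct about this pair, the margin would be negative when the link is present and positive when it is absent. ∎

Theorem 1 can also be read without conjectures, as a bound on the intervention needed to create an exactly stable outcome.

**Corollary 1.** *Suppose $v_i$ and $g_{ij}$ are also differentiable in $s_i$. There are vectors $\tau_i$ with $\|\tau_i\|\le k\sup_{j,\mathbf s}\|\nabla_{s_i}g_{ij}(\mathbf s)\|$ such that the game with payoffs $u_i+\tau_i\cdot s_i$ has a pairwise stable outcome.*

*Proof.* Take the outcome from Theorem 1, and set $\tau_i=\sum_{ij\in F_i}(p^i_{ij}-\mathbf 1\{ij\in G\})\nabla_{s_i}g_{ij}(\mathbf s)$. At $s_i$, the subsidized payoff has the same gradient as the conjectured payoff, so $s_i$ is optimal by concavity. Margins do not change. ∎

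**Remark 2.** Sadler and Golub's structural argument uses only the stability of links, which we have not relaxed. Suppose $g_{ij}=g(s_i,s_j)$ satisfies their single-crossing conditions. Then the graph in Theorem 1 lies between $\{ij:m_{ij}(\mathbf s)>0\}$ and $\{ij:m_{ij}(\mathbf s)\ge0\}$, and both of these graphs have the shape they predict. Only indifferent pairs can depart from it.

### 3.3 Nonadditive payoffs

Lemma 1 places no restriction on how links combine within a neighborhood. Suppose $u_i(G,\mathbf s)=v_i(G_i,\mathbf s)+w_i(G)$, with $v_i$ continuous in $\mathbf s$ and concave in $s_i$.

Give each player a **statistic** $a_i(G_i,\mathbf s)\in\mathbb R^\ell$ that is continuous in $\mathbf s$ and arbitrary in $G_i$. Assume linking incentives depend on the graph through the profile $\mathbf a$ of everyone's statistics:
$$u_i(G+ij,\mathbf s)-u_i(G-ij,\mathbf s)=h_{ij}\big(\mathbf s,\mathbf a(G-ij,\mathbf s)\big),$$
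where $h_{ij}$ is continuous on $\prod_iS_i\times\mathbb R^{n\ell}$. Convex linking costs and degree-based externalities have $\ell=1$. Local-average peer effects have $\ell=2$. Network formation without actions is the case $k=0$.

**Theorem 2.** *There exist an outcome $(G,\mathbf s)$ and conjectures $p^i$, each incorrect about at most $k+\ell$ links, with the following properties. Draw $i$'s links independently according to $p^i$, and let $\hat a_i$ be her expected statistic. Then $s_i$ maximizes the expectation of $v_i$, and $\min\{h_{ij}(\mathbf s,\hat{\mathbf a}),h_{ji}(\mathbf s,\hat{\mathbf a})\}$ is nonnegative on $G$ and nonpositive off $G$.*

*Proof.* Let $X_i$ be the product of $S_i$ and the convex hull of the range of $a_i$. Let $\Phi_i$ return the penalized best response from the proof of Theorem 1, together with the expected statistic. Apply Lemma 1 in dimension $k+\ell$ with $m_{ij}=\min\{h_{ij},h_{ji}\}$. ∎

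The true incentives for $ij$ are computed at $G-ij$. Each linking decision in Theorem 2 is thus optimal for statistics that misstate at most $k+\ell+1$ links of any player.

## 4 Exact stability in large populations

### 4.1 Payoffs

For each $n$, let each $S_i$ be a compact interval, and let
$$u_i(G,\mathbf s)=v_i(s_i)+\frac1n\sum_{j\in G_i}\big[g_{ij}(s_i,s_j)-c_{ij}\big].$$
This is a case of (1), with link values $(g_{ij}-c_{ij})/n$. The functions $v_i$ and $g_{ij}$ are deterministic and may differ across players and across $n$. The costs $c_{ij}$, one for each ordered pair, are independent draws from a fixed density that is continuous, positive on $\mathbb R$, and bounded by $\bar f$. Players observe the costs.

We maintain two assumptions, with constants that do not depend on $n$.

**Assumption 1 (Regularity).** Each $S_i$ has length in $[1/L,L]$. The functions $v_i$ and $g_{ij}$ are $C^3$, and they and their derivatives up to order three are bounded in absolute value by $L$. In every graph, $\partial^2u_i/\partial s_i^2\le-1$ and best responses are interior.

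Let $\gamma_1,\gamma_2,\gamma_{12}>0$ be uniform bounds on $|\partial_1g_{ij}|$, $|\partial_2g_{ij}|$, and $|\partial_{12}g_{ij}|$. Put $\lambda=\bar f(\gamma_1+\gamma_2)$.

**Assumption 2 (Moderate social influence).** $\rho:=2\gamma_{12}+8\lambda\gamma_1<1$.

The first term in $\rho$ measures how actions respond to neighbors' actions. The second measures the feedback from actions to links and back to actions.

Write $B_i(G,\mathbf s)$ for $i$'s best response. Strong concavity gives
$$|B_i(G,\mathbf s)-B_i(G',\mathbf s')|\le\frac{\gamma_1}n|G_i\triangle G_i'|+\frac{\gamma_{12}}n\|\mathbf s-\mathbf s'\|_1.\tag{3}$$
Each graph therefore has a unique Nash equilibrium $\mathbf s(G)$. Strong concavity also shows that an outcome that is stable up to one link satisfies
$$|s_i-B_i(G,\mathbf s)|\le\gamma_1/n\quad\text{for all }i.\tag{4}$$

### 4.2 The prediction is essentially unique

**Theorem 3.** *There are intervals $I_i$ and graphs $G^-\subseteq G^+$, depending on the costs, such that every outcome that is pairwise stable up to one link satisfies $s_i\in I_i$ and $G^-\subseteq G\subseteq G^+$. For every player $i$,*
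$$\mathbb E|I_i|\le\frac{3\gamma_1}{(1-\rho)^2n},\qquad\mathbb E\,|G_i^+\setminus G_i^-|\le\frac1{(1-\rho)^2}.$$

*Proof.* See Appendix A.1. ∎

Expected degrees are of order $n$, so the share of a player's links left undetermined is of order $1/n$.

### 4.3 A zero–one law

Sadler and Golub's single-crossing conditions hold for all cost draws exactly when $g_{ij}$ is monotone in the relevant argument. The sign of $\partial_1g_{ij}$ distinguishes action–link complements from substitutes, and the sign of $\partial_2g_{ij}$ distinguishes positive from negative spillovers. We use uniformly strict versions.

**Theorem 4.** *Fix $\eta\in(0,1)$.*

*(a) Suppose $\partial_1g_{ij}\ge\eta$ and $\partial_2g_{ij}\ge\eta$ for all $i,j$, or both derivatives are at most $-\eta$ for all $i,j$. Then a strictly pairwise stable outcome exists with probability $1-O(1/n)$.*

*(b) Suppose there is a set $N_0$ of at least $\eta n$ players such that $\partial_1g_{ij}\le-\eta$ and $\partial_2g_{ij}\ge\eta$ for all $i,j\in N_0$, or $\partial_1g_{ij}\ge\eta$ and $\partial_2g_{ij}\le-\eta$ for all $i,j\in N_0$. Then the probability that a pairwise stable outcome exists tends to zero.*

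*Moreover, in case (b), for every $\varepsilon>0$ there is $\delta>0$ such that the following holds with probability at least $1-\varepsilon$ for all large $n$. In every outcome that is pairwise stable up to one link, at least $\delta n$ players are not best responding to the true graph.*

*Proof.* See Appendices A.2 and A.3. ∎

Part (a) allows $\partial_{12}g_{ij}$ to have either sign, so the game need not be monotone. The proof uses the fact that a new link reinforces itself. It moves both endpoints' actions by order $1/n$ in the direction that favors keeping it. We confine the unresolved influence of third parties to order $1/n^2$, which is too small to undo this.

For part (b), consider action–link substitutes with positive spillovers, and a player with several marginal partners. One partner will link only if her effort is high. When he does, her effort falls, and she accepts her other marginal links one after another. Her effort is then so low that he leaves. Without him the other links unravel, because each has reduced the effort of the partner concerned.

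The difficulty is that every player interacts with a positive fraction of the population, so small adjustments elsewhere could break any one such cycle. We show that these cycles are so numerous that no adjustment breaks them all.

### 4.4 Peer effects in a large cohort

Consider the model of Section 2.2 with idiosyncratic costs and a weight $\kappa$ on social payoffs:
$$u_i=b_is_i-\tfrac12s_i^2+\frac\kappa n\sum_{j\in G_i}\left(\alpha s_is_j-\tfrac12s_i^2-c_{ij}\right),\qquad s_i\in[0,3].$$

**Corollary 2.** *Fix $\alpha\in(0,1)$ and a sufficiently small $\kappa>0$. For any abilities $b_i\in[1,2]$, the probability that a pairwise stable outcome exists tends to zero.*

*Proof.* Best responses lie within $3\kappa$ of $b_i$, so we may take $S_i=[b_i-4\kappa,b_i+4\kappa]$. The bounds $\gamma_1,\gamma_2,\gamma_{12}$ are $O(\kappa)$, and the scaled costs have density $O(1/\kappa)$. Hence $\rho=O(\kappa)<1$.

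Some interval of length $\kappa$ contains the abilities of at least $\kappa n/2$ players. Among them, $\alpha s_j-s_i\le-(1-\alpha)s_j+9\kappa$ is uniformly negative, and spillovers are uniformly positive. Theorem 4(b) applies. ∎

## 5 Discussion

**What if links form before actions are chosen?** Players would then anticipate how a change in links moves equilibrium actions. Theorem 1 also bounds instability under this timing. In the next statement, recall that the value of a typical link is of order $1/n$.

**Corollary 3.** *In the model of Section 4.1, for every realization of costs there is a graph $G$ such that, at $\mathbf s(G)$, no player gains more than $O(n^{-2})$ by deleting a link, and no two players both gain more than $O(n^{-2})$ by adding one. This holds whether actions stay fixed or move to the new equilibrium.*

*Proof.* Take $(G,\mathbf s)$ from Theorem 1. By (3) and (4), $\|\mathbf s-\mathbf s(G)\|_\infty=O(1/n)$. This gives the claim with fixed actions.

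If $G'=G\pm ij$, then (3) gives $\|\mathbf s(G')-\mathbf s(G)\|_1=O(1/n)$. The adjustment of other players thus changes $i$'s maximized payoff by $O(n^{-2})$. Holding their actions fixed, the value of the link to $i$ lies between the values of $(g_{ij}-c_{ij})/n$ at her two best responses. These differ by $O(n^{-2})$. ∎

**What remains open?** Theorem 1 relaxes pairwise stability, and it does not address joint deviations in a player's action and links. Theorems 3 and 4 use moderate influence and pair-specific costs. With such costs, networks are only noisy versions of nested split graphs or ordered cliques. We do not determine the probability of exact existence under strong influence, or for sign patterns outside the two cases of Theorem 4.

## 6 Related work

**Existence of stable networks.** Pairwise stability is due to Jackson and Wolinsky (1996). The general existence results we know for unweighted networks use a potential (Jackson and Watts, 2001; Chakrabarti and Gilles, 2007; Badev, 2021) or complementarities (Hellmann, 2013; Sadler and Golub, 2021).

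The closest result without such conditions is that of Bich and Morhaim (2020), who prove existence for weighted networks, with or without actions. Fixary, Castera, and Laraki (2026) add constraints and coalitions. These theorems do not limit the number of fractional weights. Rounding weights independently, as in the purification of large games (Azrieli and Shmaya, 2013), can leave an error of order $\sqrt n$ links per player. For payoffs (1), Theorem 1 gives an unweighted network with an error independent of $n$.

**Indivisibilities.** Bounding the effect of nonconvexities by a dimension goes back to Starr (1969), and bounding rounding error constraint by constraint goes back to Beck and Fiala (1981). Our concept is modeled on envy bounded by one good (Budish, 2011), and Corollary 1 is in the spirit of near-feasible stable matching (Nguyen and Vohra, 2018). The two-step path in Lemma 1 is the standard cellular approximation to the diagonal of a square, familiar from cup products in topology.

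**Random games.** Herings, Predtetchinski, and Seel (2026) find many stable networks when utilities are independent across networks. Chin and Michelen (2026) show that random roommates problems typically have no solution. Local obstructions rule out pure equilibria in sparse random games (Daskalakis, Dimakis, and Mossel, 2011; Pei, Cao, and Zhang, 2026). Our networks are dense and endogenous, so no group of players is insulated from the rest.

The open pairs in our proofs resemble the non-robust links of Leung and Moon (2019), and Assumption 2 is a version of moderate social influence (Horst and Scheinkman, 2006). Lemma 5 adapts the local modification technique of percolation theory.

## 7 Final remarks

The properties of payoffs that determine the shape of stable networks also determine whether large, moderately interacting populations have stable outcomes. Under the incentives used to explain cliques, they typically do not. Allowing each player to be unsure about one relationship restores existence in every concave game with real actions and additive link values. In the large populations we study, it also leaves almost no ambiguity about links or behavior.

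## References

Azrieli, Y. and E. Shmaya (2013): "Lipschitz games," *Mathematics of Operations Research*, 38, 350–357.

Badev, A. (2021): "Nash equilibria on (un)stable networks," *Econometrica*, 89, 1179–1206.

Beck, J. and T. Fiala (1981): "'Integer-making' theorems," *Discrete Applied Mathematics*, 3, 1–8.

Bich, P. and L. Morhaim (2020): "On the existence of pairwise stable weighted networks," *Mathematics of Operations Research*, 45, 1393–1404.

Budish, E. (2011): "The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes," *Journal of Political Economy*, 119, 1061–1103.

Carrell, S., B. Sacerdote, and J. West (2013): "From natural variation to optimal policy? The importance of endogenous peer group formation," *Econometrica*, 81, 855–882.

Chakrabarti, S. and R. Gilles (2007): "Network potentials," *Review of Economic Design*, 11, 13–52.

Chin, B. and M. Michelen (2026): "The random stable roommates problem typically has no solution," arXiv:2601.07612.

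Daskalakis, C., A. Dimakis, and E. Mossel (2011): "Connectivity and equilibrium in random games," *Annals of Applied Probability*, 21, 987–1016.

Fixary, J., R. Castera, and R. Laraki (2026): "Stability and perfection in constrained weighted network games," arXiv:2611.06775.

Hellmann, T. (2013): "On the existence and uniqueness of pairwise stable networks," *International Journal of Game Theory*, 42, 211–237.

Herings, P. J.-J., A. Predtetchinski, and C. Seel (2026): "The expected number of pairwise stable networks," arXiv:2606.23440.

Horst, U. and J. Scheinkman (2006): "Equilibria in systems of social interactions," *Journal of Economic Theory*, 130, 44–77.

Jackson, M. and A. Watts (2001): "The existence of pairwise stable networks," *Seoul Journal of Economics*, 14, 299–321.

Jackson, M. and A. Wolinsky (1996): "A strategic model of social and economic networks," *Journal of Economic Theory*, 71, 44–74.

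Leung, M. and H. R. Moon (2019): "Normal approximation in large network models," arXiv:1904.11060.

Nguyen, T. and R. Vohra (2018): "Near-feasible stable matchings with couples," *American Economic Review*, 108, 3154–3169.

Pei, S., W. Cao, and B. Zhang (2026): "Equilibria in heterogeneous multi-strategy network games," arXiv:2607.10997.

Sadler, E. and B. Golub (2021): "Games on endogenous networks," arXiv:2102.01587, revised version.

Starr, R. (1969): "Quasi-equilibria in markets with non-convex preferences," *Econometrica*, 37, 25–38.

## A Omitted proofs and details

### A.1 Iterated elimination and the proof of Theorem 3

A **box** is a product $I=\prod_iI_i$ of nonempty closed intervals $I_i\subseteq S_i$. Let $J_{ij}(I)$ be the interval $g_{ij}(I_i\times I_j)$. Relative to $I$, the pair $e=ij$ is:

- **in** if $c_{ij}<\min J_{ij}(I)$ and $c_{ji}<\min J_{ji}(I)$;
- **out** if $c_{ij}>\max J_{ij}(I)$ or $c_{ji}>\max J_{ji}(I)$;
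- **open** otherwise.

Let $W_e(I)$ be the set of cost vectors $c_e=(c_{ij},c_{ji})$ for which $e$ is open. This set increases with $I$. An open pair has $c_{ij}\in J_{ij}(I)$ or $c_{ji}\in J_{ji}(I)$, so for a fixed box
$$\Pr\big(c_e\in W_e(I)\big)\le\lambda(|I_i|+|I_j|).\tag{5}$$
If $I'\subseteq I$, each endpoint of $J_{ij}$ moves by at most $\gamma_1(|I_i|-|I_i'|)+\gamma_2(|I_j|-|I_j'|)$ between the two boxes. Hence
$$\Pr\big(c_e\in W_e(I)\setminus W_e(I')\big)\le2\lambda\big(|I_i|-|I_i'|+|I_j|-|I_j'|\big).\tag{6}$$

To use these bounds we need boxes that are independent of particular costs. Given a set $A$ of pairs, call a graph **$A$-admissible for $I$** if, outside $A$, it contains all pairs that are in and none that are out. Define
$$\Psi_A(I)_i=S_i\cap\Big[\min B_i(H,\mathbf s)-\frac{\gamma_1}n,\ \max B_i(H,\mathbf s)+\frac{\gamma_1}n\Big],$$
with the extrema taken over $\mathbf s\in I$ and $A$-admissible graphs $H$.

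The map $\Psi_A$ is increasing in $I$ and in $A$. Its iterates from $\prod_iS_i$ decrease to a box $I(A)$. Because "in" and "out" are defined by strict inequalities, every pair eventually has the status it has in the limit. So $I(A)$ is a fixed point. By induction, it contains every box $I$ with $I\subseteq\Psi_A(I)$. It increases with $A$, and it does not depend on the costs of pairs in $A$.

Let $U(A)$ be the set of pairs outside $A$ that are open in $I(A)$, and write $U=U(\varnothing)$.

**Lemma 2.** *All pairs in a set $D$ are open in $I(A)$ if and only if all are open in $I(A\cup D)$. In that case $I(A)=I(A\cup D)$.*

*Proof.* One direction follows from $I(A)\subseteq I(A\cup D)$. Conversely, if all pairs in $D$ are open in $I(A\cup D)$, then this box is also a fixed point of $\Psi_A$. It is therefore contained in $I(A)$. ∎

**Lemma 3.** *For all $i$ and $A$,*
$$\big(\mathbb E|I_i(A)|^2\big)^{1/2}\le\frac{\gamma_1(|A|+3)}{(1-\rho)^2n}.$$

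*Proof.* Let $\omega_t$ be the maximum of the left side over all $i$ and all $A$ with $|A|\le t$. Fix such $i$ and $A$, and let $d$ be the degree of $i$ in $U(A)$. By (3),
$$|I_i(A)|\le\frac{\gamma_{12}}n\sum_j|I_j(A)|+\frac{\gamma_1}n(2+|A|+d).\tag{7}$$

A pair $ij\in U(A)$ is open in $I(A+ij)$, which is independent of that pair's costs. So (5) gives $\mathbb Ed\le2\lambda n\omega_{t+1}$. The same argument for two pairs, with Cauchy–Schwarz, gives $\mathbb E[d(d-1)]\le(2\lambda n\omega_{t+2})^2$. Thus $(\mathbb Ed^2)^{1/2}\le2\lambda n\omega_{t+2}+1$.

Taking $L^2$ norms in (7) yields $\omega_t\le\rho\,\omega_{t+2}+\gamma_1(t+3)/n$. Since $\omega_t\le L$ for all $t$, iteration gives
$$\omega_t\le\frac{\gamma_1}n\sum_{r\ge0}\rho^r(t+2r+3)\le\frac{\gamma_1(t+3)}{(1-\rho)^2n}.\qquad∎$$

**Proof of Theorem 3.** Let $(G,\mathbf s)$ be stable up to one link. Then $G$ is $\varnothing$-admissible for the one-point box $\{\mathbf s\}$. By (4), $\{\mathbf s\}\subseteq\Psi_\varnothing(\{\mathbf s\})$, so $\mathbf s\in I(\varnothing)$.

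Let $G^-$ consist of the pairs that are in for $I(\varnothing)$, and let $G^+=G^-\cup U$. Since $G$ is stable at $\mathbf s$, we have $G^-\subseteq G\subseteq G^+$. Lemma 3 bounds $\mathbb E|I_i(\varnothing)|$. The expected degree of $i$ in $U$ is at most $2\lambda n\omega_1\le8\lambda\gamma_1/(1-\rho)^2\le(1-\rho)^{-2}$. ∎

### A.2 Proof of Theorem 4(a)

Reversing the order of all actions if necessary, assume both derivatives are at least $\eta$. Since $|\partial^2u_i/\partial s_i^2|\le2L$, each additional link raises $B_i$ by at least $\eta/(2Ln)$.

**Step 1: A finer elimination.** For a box $I$, let $B_i^-(H,I)$ and $B_i^+(H,I)$ be the minimum and maximum of $B_i(H,\mathbf s)$ over $\mathbf s\in I$. For sets of pairs $A'\subseteq A$, define two graphs.

- To obtain $H^-(I,A)$, start from the empty graph. Keep adding pairs outside $A$ whose margin is positive at the profile $B^-(H,I)$, where $H$ is the current graph.
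- To obtain $H^+(I,A,A')$, start from $A'$. Keep adding pairs outside $A$ whose margin is nonnegative at $B^+(H,I)$.

Margins increase with actions, and actions increase with links. So each procedure ends at the least graph that contains its starting point and is closed under its rule. We have $H^-(I,A)\subseteq H^+(I,A,A')\subseteq H^+(I,A,A)$. Enlarging $I$ shrinks $H^-$ and enlarges $H^+$.

Map $I$ to the box with corners $B^-(H^-(I,A),I)$ and $B^+(H^+(I,A,A),I)$. This map is increasing in $I$, so its iterates from $\prod_iS_i$ decrease to a box $R(A)$. The strict inequality in the first rule and the weak one in the second ensure that both graphs eventually equal their values at the limit. Hence $R(A)$ is a fixed point.

Write $H_A^-$ and $H^+_{A,A'}$ for the two graphs at $R(A)$, and set
$$y_A^-=B^-(H_A^-,R(A)),\qquad y^+_{A,A'}=B^+(H^+_{A,A'},R(A)).$$
None of these objects depends on the costs of pairs in $A$. Let $\Delta_i(A,A')$ be the expectation of the $i$th coordinate of $y^+_{A,A'}-y_A^-$. Note that $\Delta_i(A,A)=\mathbb E|R_i(A)|$.

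**Step 2: The box is very small.** Suppose $e=ij\notin A$ lies in $H^+_{A,A'}\setminus H_A^-$. For every $I\supseteq R(A)$, the pair $e$ belongs to $H^+(I,A,A)$ and not to $H^-(I,A)$. So the iterations defining $R(A)$ and $R(A+e)$ coincide. It follows that $y^-_{A+e}=y_A^-$, and $e$ does not have positive margin there.

Also, $e$ has nonnegative margin at $y^+_{A+e,A'}$. Otherwise $H^+_{A+e,A'}$, which omits $e$, would be closed under the rule for $(A,A')$, contradicting minimality.

Thus $e$ is open in the box with corners $y^-_{A+e}$ and $y^+_{A+e,A'}$, which is independent of $c_e$. From (3) and (5),
$$\begin{aligned}\Delta_i(A,A')\le{}&\frac{\gamma_{12}}n\sum_j\Delta_j(A,A)+\frac{\gamma_1}n\deg_{A'}(i)\\&+\frac{\lambda\gamma_1}n\sum_{j:\,ij\notin A}\big[\Delta_i(A+ij,A')+\Delta_j(A+ij,A')\big].\end{aligned}\tag{8}$$

Put $C=2\gamma_1/(1-\rho)$ and $q=|A|+1/(1-\rho)$, and define
$$\varphi_i(A,A')=\frac{2\gamma_1}n\deg_{A'}(i)+\frac{Cq}{n^2}.$$
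Substituting $\varphi$ for $\Delta$ on the right side of (8) gives at most
$$\frac{\gamma_1(1+2\lambda\gamma_1)}n\deg_{A'}(i)+\frac{4\gamma_1(\gamma_{12}+\lambda\gamma_1)|A|+\rho Cq+2\lambda\gamma_1C}{n^2}.$$
The last numerator is at most $2\gamma_1|A|+\rho Cq+C=Cq$, so this expression is at most $\varphi_i(A,A')$.

The coefficients of $\Delta$ on the right side of (8) sum to at most $\rho$. Therefore the largest value of $\max\{\Delta-\varphi,0\}$, over the finitely many indices, is at most $\rho$ times itself. We conclude that $\Delta\le\varphi$. In particular, $R=R(\varnothing)$ satisfies
$$\mathbb E\sum_j|R_j|\le\frac{2\gamma_1}{(1-\rho)^2n}.$$
By Markov's inequality, $\gamma_{12}\sum_j|R_j|<\eta/(2L)$ with probability $1-O(1/n)$. Assume this event occurs.

**Step 3: Constructing the outcome.** Let $H^-=H^-_\varnothing$ and $H^+=H^+_{\varnothing,\varnothing}$. If $H^-\subseteq G\subseteq H^+$, then $B(G,\cdot)$ maps $R$ into itself, so $\mathbf s(G)\in R$. At $\mathbf s(G)$, every pair in $H^-$ has positive margin, and every pair with nonnegative margin lies in $H^+$.

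Start from $G=H^-$. As long as some missing pair has positive margin at $\mathbf s(G)$, add one such pair. The graph stays inside $H^+$. If $ij$ is added at $G$, then at every later graph $G'$,
$$s_i(G')\ge B_i(G,\mathbf s(G'))+\frac\eta{2Ln}\ge s_i(G)-\frac{\gamma_{12}}n\sum_l|R_l|+\frac\eta{2Ln}>s_i(G).$$
The same holds for $j$, so the margin of $ij$ stays positive. The process therefore ends at a pairwise stable outcome. The finitely many profiles $\mathbf s(G)$ do not depend on costs, so almost surely no margin is zero. ∎

### A.3 Proof of Theorem 4(b)

Reversing all actions if necessary, assume $\partial_1g_{ij}\le-\eta$ and $\partial_2g_{ij}\ge\eta$ within $N_0$. We first show that the graph $U$ of open pairs has many components that are stars. We then show that, whatever the rest of the population does, many of these stars cannot be stable.

**Lemma 4.** *For all sets of pairs $A$ and $D$, we have $\mathbb E|U(A\cup D)\triangle U(A)|\le2|D|/(1-\rho)$.*

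*Proof.* Fix $D$, and let $\sigma_i=\max_A\mathbb E\big(|I_i(A\cup D)|-|I_i(A)|\big)$. By Lemma 2, a pair $e=ij$ in $U(A\cup D)\setminus U(A)$ is open in $I((A+e)\cup D)$ but not in $I(A+e)$. Both boxes are independent of $c_e$. By (6), this event has probability at most $2\lambda(\sigma_i+\sigma_j)$.

Take a profile in $I(A\cup D)$ and a graph that is $(A\cup D)$-admissible for that box. Project the profile onto $I(A)$, and make the graph $A$-admissible for $I(A)$. This changes only pairs in $D$ or in $U(A\cup D)\setminus U(A)$. Applying (3) to each endpoint of the $i$th interval gives
$$\sigma_i\le\frac{2\gamma_{12}}n\sum_j\sigma_j+\frac{2\gamma_1}n\Big(\deg_D(i)+2\lambda\sum_{j\ne i}(\sigma_i+\sigma_j)\Big).$$
Summing over $i$ yields $(1-\rho)\sum_i\sigma_i\le4\gamma_1|D|/n$. Hence
$$\mathbb E|U(A\cup D)\setminus U(A)|\le2\lambda n\sum_i\sigma_i\le\frac{|D|}{1-\rho}.$$
Finally, $U(A)\setminus U(A\cup D)\subseteq D$. ∎

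Fix $M\ge2$. A **star** is a set of $M$ pairs joining one player in $N_0$ to $M$ others in $N_0$. Let $Z(H)$ count the components of a graph $H$ that are stars. Changing one pair changes $Z$ by at most two.

**Lemma 5.** *For every $\varepsilon>0$ there is $\delta_0>0$ such that $\Pr(Z(U)\le\delta_0n)<\varepsilon$ for all large $n$.*

*Proof.* Suppose $\Pr(Z(U)\le\delta_0n)\ge\varepsilon$ for arbitrarily large $n$. We derive a positive lower bound on $\delta_0$. The positive constants $C,K,\pi_1,\dots,\pi_4$ below depend on neither $n$ nor $\delta_0$, nor on the star considered.

Fix a star $T$, and say that a pair touches $T$ if it shares a player with $T$. Let $D$ range over sets of at most $K$ pairs that lie outside $T$ and touch it. Let $\mathcal E_D$ be the event that:

1. no pair in $U(T\cup D)$ touches $T$;
2. $|I_i(T\cup D)|+|I_j(T\cup D)|\le K/n$ for every $ij\in D$;
3. $Z(U(T\cup D))\le2\delta_0n$.

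This event depends only on costs outside $T\cup D$.

*Some $\mathcal E_D$ has probability bounded away from zero.* Let $D^*$ be the set of pairs in $U(T)$ that touch $T$. By Lemma 2, $I(T\cup D^*)=I(T)$, so condition 1 holds for $D^*$. By (5) and Lemma 3, $\mathbb E|D^*|\le C$.

Write $V_{ij}=|I_i(T+ij)|+|I_j(T+ij)|$. The expected number of pairs in $D^*$ that violate condition 2 is at most
$$\sum_{ij\text{ touches }T}\lambda\,\mathbb E\big[V_{ij}\mathbf 1\{V_{ij}>K/n\}\big]\le\frac{\lambda n}K\sum_{ij\text{ touches }T}\mathbb EV_{ij}^2\le\frac CK.$$
By Lemma 4 and Markov's inequality, $Z(U(T)\setminus D^*)\le Z(U)+\delta_0n$ with probability $1-o(1)$.

Take $K=8C/\varepsilon$. For large $n$, with probability at least $\varepsilon/2$ we have $|D^*|\le K$ and $\mathcal E_{D^*}$ occurs. If $D^*=D$, then all pairs in $D$ are open in $I(T\cup D)$. So (5) and condition 2 give
$$\frac\varepsilon2\le\sum_D\Pr(\mathcal E_D)\Big(\frac{\lambda K}n\Big)^{|D|}\le e^{\lambda K(M+1)}\max_D\Pr(\mathcal E_D),$$
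since at most $(M+1)n$ pairs touch $T$. Thus $\Pr(\mathcal E_D)\ge\pi_1$ for some $D$.

*Isolating $T$.* With probability at least $\Pr(c_{12}>L)^K$, independently of $\mathcal E_D$, every pair in $D$ has a cost above $L$. These pairs are then out for every box, so $U(T)\subseteq U(T\cup D)$. Using Lemma 4 again, for large $n$ the event
$$\{\text{no pair in }U(T)\text{ touches }T,\text{ and }Z(U(T))\le3\delta_0n\}$$
has probability at least $\pi_2$. It depends only on costs outside $T$.

*Opening $T$.* For large $n$, each $I_i(T)$ has length at least $\gamma_1/n$. Hence $|J_{ij}(I(T))|\ge\eta\gamma_1/n$ for $ij\in T$. Such a pair is open if $c_{ij}\in J_{ij}(I(T))$ and $c_{ji}<-L$. So, conditional on costs outside $T$, all pairs of $T$ are open in $I(T)$ with probability at least $\pi_3n^{-M}$. Lemma 2 then gives $U=U(T)\cup T$.

With probability at least $\pi_2\pi_3n^{-M}$, therefore, $T$ is a component of $U$ and $Z(U)\le4\delta_0n$. There are at least $(\eta n/2)^{M+1}/M!$ stars. Summing over them,
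$$4\delta_0n\ge\mathbb E\big[Z(U)\,\mathbf 1\{Z(U)\le4\delta_0n\}\big]\ge\pi_4n.$$
Any $\delta_0<\pi_4/4$ thus satisfies the lemma. ∎

We now complete the proof. Set $\theta=\eta^2/(2L^2)$ and $M=\lceil\theta^{-2}\rceil+1$, and write $I=I(\varnothing)$. By Lemmas 3 and 5, there are constants $K$ and $\delta_0$ such that, for large $n$, with probability at least $1-\varepsilon/2$,
$$Z(U)\ge\delta_0n\qquad\text{and}\qquad\sum_j|I_j|^2\le K^2/n.\tag{9}$$

**Step 1: Conditioning.** Condition on $U$ and on the costs of all pairs outside $U$. By Lemma 2, $U=D$ holds exactly when $U(D)=\varnothing$ and $c_e\in W_e(I(D))$ for all $e\in D$. In that case $I=I(D)$. Since $U(D)$ and $I(D)$ depend only on costs outside $D$, the conditioning determines $I$ and $G^-$. The vectors $c_e$ for $e\in U$ remain independent, each with its prior distribution conditioned on $W_e(I)$.

Assume (9). Then $\sum_j|I_j|\le K$, and (7) gives $|I_i|=O(1/n)$ for every member of a star component. Fix $\bar{\mathbf s}\in I$. For $\mathbf s\in I$, put $y(\mathbf s)=B(G^-,\mathbf s)$, which lies in $I$. All error terms below are uniform over $\mathbf s\in I$, over star components, and over conditioning data satisfying (9).

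**Step 2: A star that cannot be stable.** Consider a star component $T$, and label its center $0$ and its leaves $1,\dots,M$. Evaluate all derivatives at $\bar{\mathbf s}$. Let $h_i=-\partial^2u_i(G^-,\bar{\mathbf s})/\partial s_i^2\in[1,2L]$, and define
$$\mu_l=|\partial_1g_{0l}|/h_0,\qquad\nu_l=|\partial_1g_{l0}|/h_l.$$
Number the leaves so that $\mu_M$ is largest. Let $P_l=\mu_1+\dots+\mu_l$, with $P_0=0$.

Given $G^-\subseteq G\subseteq G^+$, let $x_l=\mathbf 1\{0l\in G\}$ and $X=\sum_l\mu_lx_l$. The members of $T$ have no other open pairs. The mean value theorem, applied to their first-order conditions, gives
$$B_0(G,\mathbf s)=y_0(\mathbf s)-\frac{X+o(1)}n,\qquad B_l(G,\mathbf s)=y_l(\mathbf s)-\frac{\nu_lx_l+o(1)}n.\tag{10}$$
Here we use that the relevant derivatives vary by $O(1/n)$ over $I$.

For $l<M$, define
$$r_l=\frac{\nu_l\,\partial_2g_{0l}}{|\partial_1g_{0l}|},\qquad t_l(\mathbf s)=\frac{n\big[c_{0l}-g_{0l}(y_0(\mathbf s),y_l(\mathbf s))\big]}{|\partial_1g_{0l}|}.$$
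For the last leaf, define
$$r_M=\frac{\nu_M|\partial_1g_{M0}|}{\partial_2g_{M0}},\qquad t_M(\mathbf s)=\frac{n\big[c_{M0}-g_{M0}(y_M(\mathbf s),y_0(\mathbf s))\big]}{\partial_2g_{M0}}.$$
All the $\mu_l$ and $r_l$ lie in $[\theta,1/\theta]$.

Suppose every member of $T$ best responds to $G$ at $\mathbf s$. By (10), the center's value for link $l<M$ and leaf $M$'s value for his link are positive multiples of, respectively,
$$X-r_lx_l-t_l+o(1)\qquad\text{and}\qquad r_Mx_M-X-t_M+o(1).\tag{11}$$

Call $T$ a **$\tau$-trap at $\mathbf s$** if:

- $c_{l0}<-L$ and $|t_l(\mathbf s)-(P_l-\theta/2)|\le\tau$ for each $l<M$;
- $c_{0M}<-L$ and $|t_M(\mathbf s)+\theta/2|\le\tau$.

In a trap, the other party always strictly wants each link, so (11) decides its status.

*Claim.* For large $n$, if $T$ is a $\theta/4$-trap at $\mathbf s\in I$ and $G$ is stable at $\mathbf s$, then some member of $T$ is not best responding to $G$.

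Suppose all members are. For $l<M$, (11) shows that $x_l=1$ implies $X>P_l$, and $x_l=0$ implies $X<P_l$. So the links present among the first $M-1$ are $1,\dots,j$ for some $j\ge0$, and $X=P_j+\mu_Mx_M$.

If $x_M=0$, then $j\ge1$ would give $P_j=X>P_j$. Hence $X=0$. The second expression in (11) is then at least $\theta/4-o(1)>0$, so the missing link $0M$ violates stability.

If $x_M=1$, then $j<M-1$ would give $X\ge P_{j+1}$, because $\mu_M$ is largest. This contradicts $x_{j+1}=0$. Hence $X=P_M\ge M\theta$. The second expression in (11) is then at most $1/\theta-M\theta+3\theta/4+o(1)<0$, so the present link $0M$ violates stability. The claim follows.

**Step 3: Traps are common at any fixed profile.** Fix $\mathbf s\in I$. The interval $I_0$ contains both $y_0(\mathbf s)$ and $B_0(G^-\cup T,\mathbf s)$. By (10), $J_{0l}(I)$ therefore contains every cost for which $t_l\in[0,P_M-o(1)]$, for each $l<M$. Similarly, $J_{M0}(I)$ contains every cost for which $t_M\in[-P_M+o(1),0]$.

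So for each $e\in T$, the cost vectors required for a $\theta/8$-trap lie in $W_e(I)$. Their prior probability is at least a positive constant times $1/n$. By (5), the prior probability of $W_e(I)$ is $O(1/n)$.

Each star component is thus a $\theta/8$-trap at $\mathbf s$ with conditional probability at least some $\pi>0$ that does not depend on $n$ or $\mathbf s$. These events are conditionally independent across components. By Chebyshev's inequality, there are at least $\pi\delta_0n/2$ such traps with conditional probability $1-O(1/n)$.

**Step 4: Boundedly many profiles suffice.** For $\mathbf s\in I$, (9) gives $\|\mathbf s-\bar{\mathbf s}\|_2\le K/\sqrt n$, and (3) gives $\|y(\mathbf s)-y(\bar{\mathbf s})\|_\infty=O(1/n)$. Expand player $i$'s first-order condition around $(y_i(\bar{\mathbf s}),\bar{\mathbf s}_{-i})$. The remainder is of order
$$\big(y_i(\mathbf s)-y_i(\bar{\mathbf s})\big)^2+\frac1n\|\mathbf s-\bar{\mathbf s}\|_2^2=O(n^{-2}).$$
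Hence there is a matrix $Q$, independent of $\mathbf s$ and with entries bounded by $\gamma_{12}$, such that in each coordinate
$$n\big(y(\mathbf s)-y(\bar{\mathbf s})\big)=Q(\mathbf s-\bar{\mathbf s})+O(1/n).$$

The squared singular values of $Q$ sum to at most $\gamma_{12}^2n^2$. For any $\xi>0$, at most $\gamma_{12}^2/\xi^2$ singular values exceed $\xi n$. So the vectors $\sqrt n\,(y(\mathbf s)-y(\bar{\mathbf s}))$ lie within Euclidean distance $\xi K+o(1)$ of a ball of radius $\gamma_{12}K$ and dimension at most $\gamma_{12}^2/\xi^2$.

It follows that for every $\zeta>0$ there is a set $\mathcal N\subseteq I$, of size bounded independently of $n$, such that each $\mathbf s\in I$ has some $\mathbf s'\in\mathcal N$ with
$$\sum_in^2\big(y_i(\mathbf s)-y_i(\mathbf s')\big)^2\le\zeta n.\tag{12}$$
The set $\mathcal N$ depends only on the conditioning data.

Put $\chi=\theta\eta/(16L)$ and $\zeta=\chi^2\pi\delta_0/4$. By Step 3 and a union bound, with conditional probability $1-O(1/n)$ there are at least $\pi\delta_0n/2$ components that are $\theta/8$-traps at each $\mathbf s'\in\mathcal N$.

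On this event, take any $\mathbf s\in I$ and choose $\mathbf s'$ as in (12). At most $\pi\delta_0n/4$ players have $n|y_i(\mathbf s)-y_i(\mathbf s')|>\chi$. In a star containing none of them, each $t_l$ differs between $\mathbf s$ and $\mathbf s'$ by at most $2L\chi/\eta=\theta/8$. So at every $\mathbf s\in I$ there are at least $\pi\delta_0n/4$ disjoint $\theta/4$-traps.

By the proof of Theorem 3, every outcome that is stable up to one link has $\mathbf s\in I$. By Step 2, at least $\pi\delta_0n/4$ of its players are not best responding to the true graph. This proves the last assertion of Theorem 4, with $\delta=\pi\delta_0/4$. A pairwise stable outcome would be stable up to one link with no such players. Since $\varepsilon$ was arbitrary, the probability that one exists tends to zero. ∎
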